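\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[lemma]{Definition}

\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\Typ}{\operatorname{Typ}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}

\title[Projectives over graded regular rings]{Projectives over graded von Neumann regular rings are graded when the group is free}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E50, 16W50, 16D40, 19A13}
\keywords{Graded von Neumann regular rings, refinement monoids, realization problem, Steinberg algebras}

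\begin{document}

\begin{abstract}
Let $R$ be a graded von Neumann regular ring whose grading group $\Ga$ is locally free, for instance $\Ga=\mathbb Z$. We prove that every finitely generated projective $R$-module admits a grading, and that two such graded modules are isomorphic as ungraded modules exactly when they can be cut into finitely many pieces which agree up to shift. Thus $\V(R)\cong \V^{\gr}(R)/\Ga$, and $\V(R)$ has refinement. This identifies the nonstable $K$-theory of a large class of Steinberg algebras with the type monoid. It also solves the realization problem for graded regular rings: over any field, a countable monoid is $\V(R)$ for an algebra $R$ which is graded regular over the free group of rank two if and only if it is a conical refinement monoid.
\end{abstract}

\maketitle
\setcounter{section}{1}

The isomorphism classes of finitely generated projective modules over a ring $R$ form a commutative monoid $\V(R)$. It is \emph{conical}, that is, $x+y=0$ forces $x=y=0$. When $R$ is von Neumann regular it also has \emph{refinement}: if $x_1+x_2=y_1+y_2$, then there are $z_{ij}$ with $x_i=z_{i1}+z_{i2}$ and $y_j=z_{1j}+z_{2j}$. Goodearl~\cite{goodearl} asked which conical refinement monoids arise from regular rings. All finitely generated ones do~\cite{abp}, and some of cardinality $\aleph_2$ do not~\cite{wnon}. The countable case is known as the realization problem. It has a negative answer for algebras over an uncountable field~\cite{arasurvey}.

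Leavitt path algebras are seldom regular, yet their monoids have refinement. Ara, Moreno and Pardo~\cite{amp} proved this by applying Bergman's theory of coproducts~\cite{bergman} to the defining relations. Later Hazrat~\cite{hazrat} showed that every Leavitt path algebra is \emph{graded} regular. That condition controls the graded projective modules and their monoid $\V^{\gr}$, which is computed in~\cite{ahls} but does not classify these algebras~\cite{bilich}. It places no visible restriction on an idempotent which is not homogeneous.

We show that graded regularity alone controls all finitely generated projective modules, provided that the grading group $\Ga$ is locally free. Our main result (Theorem~\ref{main}) is that forgetting the grading gives an isomorphism
\[
\V^{\gr}(R)/\Ga\;\cong\;\V(R).
\]
No base field, chain condition or cancellation property is assumed. It follows that $\V(A*\Ga)\cong\V(A)/\Ga$ for every crossed product of a regular ring $A$ by $\Ga$ (Corollary~\ref{crossed}). It also follows that $\V$ of a Steinberg algebra is the type monoid of the groupoid, whenever there is a cocycle to $\Ga$ with AF kernel (Theorem~\ref{steinberg}). Together with a theorem of Wehrung on type monoids, this determines the countable monoids of such graded regular rings (Theorem~\ref{realize}). The main result fails for every group which has torsion or contains $\mathbb Z^2$.

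The closest earlier results are the following. Finitely generated projective modules over the group algebra of a free group are free~\cite{bass}. Bergman's theorems compute $\V$ for coproducts over a \emph{semisimple} ring. Through them, the formula above is known for Leavitt path algebras~\cite{amp,ahls}, and $\V$ is known for the tame algebras of finite separated graphs~\cite{araexel}. Waldhausen~\cite{waldhausen} treats generalized free products over larger base rings, but at the level of $K$-groups, from which a noncancellative monoid cannot be recovered. As far as we know, Theorem~\ref{main} is new even for $\Ga=\mathbb Z$.

The proof goes as follows. We present a projective module by a graded module attached to the vertices of the Cayley tree and graded modules attached to its edges (\S\ref{tree}). This is a form of Waldhausen's Mayer--Vietoris presentations. We then repeatedly cancel the part of an edge module which is independent of the other edge modules at one of its ends (\S\ref{peel}). There is no dimension to decrease, so termination needs a different reason: the presentation has a splitting of finite range, and after boundedly many rounds this splitting annihilates whatever is left. The remaining vertex module is a graded form of the projective module. An exchange argument shows that the order of cancellation affects it only by shifting summands.

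\subsection{Graded regular rings and equidecomposability}

Groups are written multiplicatively, with identity $1$. Every $\Ga$-graded ring $R=\bigoplus_\ga R_\ga$ is assumed to have homogeneous local units: each finite subset lies in $pRp$ for some idempotent $p\in R_1$. The ring is \emph{graded regular} if $x\in xRx$ for each homogeneous $x$. For $x\in R_\ga$ we then have $x=xyx$ with $y\in R_{\ga^{-1}}$. In particular $R_1$ is regular.

Modules are unital right modules, and a graded module satisfies $M_\de R_\ga\subseteq M_{\de\ga}$. A homomorphism $f\colon M\to N$ is \emph{homogeneous of degree $\sigma$} if $f(M_\de)\subseteq N_{\sigma\de}$ for all $\de$, and \emph{graded} if $\sigma=1$. A \emph{shift} of $M$ is the same module with all degrees multiplied on the left by a fixed element of $\Ga$. By a \emph{graded projective} we always mean a finitely generated one. These are the graded direct summands of finite direct sums of shifts of modules $pR$, with $p\in R_1$ idempotent. Their classes under graded isomorphism form the monoid $\V^{\gr}(R)$, on which $\Ga$ acts by shifts.

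For the rest of this subsection $R$ is graded regular and $\Ga$ is arbitrary. The first two statements are graded forms of standard facts.

\begin{proposition}\label{split}
A finitely generated graded submodule $N$ of a graded projective $F$ is a graded direct summand. It is a finite direct sum of shifts of modules $eR$, with $e\in R_1$ idempotent.
\end{proposition}

\begin{proof}
A finitely generated graded right ideal has the form $\sum x_iR=\sum x_iy_iR$ with $x_iy_i\in R_1$. Since $R_1$ is regular, it equals $eR$ for an idempotent $e\in R_1$.

We may assume that $F$ is a direct sum of shifts of modules $pR$, and induct on their number. Write $F=F'\oplus F''$, where $F''$ is the last summand. The image $I$ of $N$ in $F''$ is a shift of some $eR$, and $F''=I\oplus K''$. Hence $N=(N\cap F')\oplus N''$, where $N''$ projects isomorphically onto $I$. By induction $N\cap F'$ has the required form and has a graded complement $K'$ in $F'$. Then $F=N\oplus K'\oplus K''$.
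\end{proof}

Consequently, kernels and images of homogeneous maps between graded projectives are graded direct summands. So are finite sums and intersections of finitely generated graded submodules of a graded projective. We use these facts without further comment.

\begin{lemma}\label{flags}
Let $F=A_0\supseteq\dots\supseteq A_m=0$ and $F=B_0\supseteq\dots\supseteq B_n=0$ be chains of finitely generated graded submodules of a graded projective. There is a graded decomposition $F=\bigoplus_{i,j} D_{ij}$ such that
\[
A_{i-1}=A_i\oplus\bigoplus_jD_{ij},\qquad B_{j-1}=B_j\oplus\bigoplus_iD_{ij}.
\]
\end{lemma}

\begin{proof}
Take for $D_{ij}$ a graded complement of $(A_i\cap B_{j-1})+(A_{i-1}\cap B_j)$ in $A_{i-1}\cap B_{j-1}$. By the modular law, $D_{ij}$ is also a complement of $A_i+(A_{i-1}\cap B_j)$ in $A_i+(A_{i-1}\cap B_{j-1})$. Summing over $j$ gives the first formula, and the second is symmetric.
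\end{proof}

Call graded projectives $P$ and $Q$ \emph{equidecomposable}, and write $P\approx Q$, if there are finite graded decompositions $P=\bigoplus P_i$ and $Q=\bigoplus Q_i$ and homogeneous isomorphisms $P_i\to Q_i$. The degrees of these isomorphisms may differ. By Lemma~\ref{flags}, two finite graded decompositions of a graded projective have isomorphic refinements, so $\approx$ is an equivalence relation. Its classes form a monoid
\[
\T(R)=\V^{\gr}(R)/\Ga,
\]
the largest quotient of $\V^{\gr}(R)$ on which $\Ga$ acts trivially.

\begin{proposition}\label{types}
The monoid $\T(R)$ is a conical refinement monoid. It is the quotient of $\V(R_1)$ by the congruence generated by the relations
\begin{equation}\label{rel}
[xy]=[yx]\qquad (x\in R_\ga,\ y\in R_{\ga^{-1}},\ xy\text{ and }yx\text{ idempotent}).
\end{equation}
\end{proposition}

\begin{proof}
Conicality is clear. Suppose that $P'\oplus P''\approx Q'\oplus Q''$. Refine the pieces of an equidecomposition against $P'\oplus P''$, carry the result across by the homogeneous isomorphisms, and refine again against $Q'\oplus Q''$. This gives a refinement in $\T(R)$.

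The map $\V(R_1)\to\T(R)$, $[e]\mapsto[eR]$, is onto by Proposition~\ref{split}, and it respects \eqref{rel}. Graded maps between finite direct sums of unshifted modules $eR$ are matrices over $R_1$. So a graded summand of such a sum is again such a sum, up to graded isomorphism, and a graded isomorphism of such sums is an equality in $\V(R_1)$. An equidecomposition between two such sums can therefore be refined until it consists of homogeneous isomorphisms $eR\to fR$, with $e,f\in R_1$. Each of these is left multiplication by some $x\in fR_\ga e$, with inverse given by some $y\in eR_{\ga^{-1}}f$. Then $xy=f$ and $yx=e$.
\end{proof}

\subsection{Presentations on the Cayley tree}\label{tree}

In this subsection and the next, $R$ is a graded regular ring with identity, and $\Ga$ is free on a finite set $S$. The elements of $S^\pm=S\cup S^{-1}$ are called \emph{letters}, and $|w|$ is the reduced length of $w\in\Ga$.

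To an ungraded module $M$ we attach the graded module
\[
\widetilde M=\bigoplus_{\de\in\Ga}M[\de],\qquad m[\de]\cdot r=(mr)[\de\ga]\quad(r\in R_\ga),
\]
whose component of degree $\de$ is a copy $M[\de]$ of the abelian group $M$. For $\sigma\in\Ga$, the map $\la_\sigma(m[\de])=m[\sigma\de]$ is a homogeneous automorphism of degree $\sigma$. The map $\varepsilon(m[\de])=m$ is an $R$-homomorphism onto $M$. The sequence
\begin{equation}\label{bigseq}
0\longrightarrow\bigoplus_{s\in S}\widetilde M\stackrel{\partial}{\longrightarrow}\widetilde M\stackrel{\varepsilon}{\longrightarrow}M\longrightarrow0,
\qquad \partial(y_s)_s=\sum_s(y_s-\la_s^{-1}y_s),
\end{equation}
is exact, since it is the augmented chain complex of the Cayley tree with coefficients in $M$.

If $F$ is a graded module, then $x\mapsto x[\de]$, for $x\in F_\de$, defines a graded embedding $\iota\colon F\to\widetilde F$. We have $\varepsilon\iota=\mathrm{id}$ and $\widetilde F=\bigoplus_{\ga}\la_\ga\iota F$.

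\begin{lemma}\label{pres}
Let $M$ be a finitely generated projective module and $Y$ a finitely generated graded submodule of $\widetilde M$. There is a graded projective submodule $X$ of $\widetilde M$ containing $Y$ such that the modules $E_a=X\cap\la_aX$, $a\in S^\pm$, are graded projective and \eqref{bigseq} restricts to an exact sequence
\begin{equation}\label{seq}
0\longrightarrow E=\bigoplus_{s\in S}E_s\stackrel{\partial}{\longrightarrow}X\stackrel{\varepsilon}{\longrightarrow}M\longrightarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $M$ as the kernel of an idempotent endomorphism $\pi$ of $F=R^n$. For a ball $B\subseteq\Ga$ centred at $1$, put $F_B=\bigoplus_{\ga\in B}\la_\ga\iota F$ and $X=\widetilde M\cap F_B$. The endomorphism $\pi$ induces a graded endomorphism of $\widetilde F$ with kernel $\widetilde M$, and this maps $F_B$ into $F_{B'}$ for some ball $B'$. Hence $X$ is graded projective. So is each $E_a$, being an intersection of two finitely generated graded submodules of some $F_{B''}$.

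Choose $B$ so large that $X$ contains $Y$ and the elements $m[1]$, where $m$ runs over a finite generating set of $M$. Then $\varepsilon(X)=M$. Injectivity of $\partial$ is inherited from \eqref{bigseq}.

It remains to prove exactness at $X$. The sequence
\[
0\longrightarrow\bigoplus_s(F_B\cap\la_sF_B)\longrightarrow F_B\longrightarrow F\longrightarrow0
\]
is exact, because it is the augmented chain complex, with coefficients in $F$, of the tree with vertex set $B$ and edges $\{\ga,s^{-1}\ga\}$. Let $x\in X$ with $\varepsilon(x)=0$. Then $x=\partial(y_s)_s$ with $y_s\in F_B\cap\la_sF_B$. By \eqref{bigseq} for $M$, also $x=\partial(y'_s)_s$ with $y_s'\in\widetilde M$. By \eqref{bigseq} for $F$ we have $y_s=y_s'$. Thus $y_s\in \widetilde M\cap F_B\cap\la_sF_B=E_s$.
\end{proof}

Note that $\la_a^{-1}E_a=E_{a^{-1}}$, and that $x-\la_a^{-1}x\in\partial E$ for every letter $a$ and every $x\in E_a$.

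\subsection{Peeling}\label{peel}

Fix $M$ and $X$ as in Lemma~\ref{pres}.

\begin{deff}
A \emph{peeling} of $X$ is a finite sequence $(a_1,C_1),\dots,(a_m,C_m)$, where $a_i$ is a letter and $C_i$ is a graded direct summand of $E_{a_i}$, with the following two properties. Here $C_i'=\la_{a_i}^{-1}C_i\subseteq E_{a_i^{-1}}$.
\begin{enumerate}[(P1)]
\item For each letter $a$, the module $E_a$ is the direct sum of the $C_i$ with $a_i=a$ and the $C_i'$ with $a_i=a^{-1}$.
\item For each $i$ we have $C_i\cap W_i=0$, where $W_i=C_i'+\sum_{j>i}(C_j+C_j')$.
\end{enumerate}
The \emph{core} of the peeling is the graded projective $X/\sum_iC_i$. The peeling \emph{avoids} a finitely generated graded submodule $P\subseteq X$ if $C_i\cap(P+W_i)=0$ for all $i$.
\end{deff}

Given a peeling, let $N_a^i\subseteq E_a$ be the sum of those summands in (P1) whose index exceeds $i$. Then $N_a^0=E_a$, $N_a^m=0$, and
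\begin{equation}\label{wi}
N_{a_i}^{i-1}=C_i\oplus N_{a_i}^i,\qquad W_i=N_{a_i}^i+\sum_{b\ne a_i}N_b^{i-1}.
\end{equation}

\begin{lemma}\label{core}
Consider a peeling which avoids $P$, where possibly $P=0$.
\begin{enumerate}[\upshape(1)]
\item There is a graded submodule $Z$ of $X$ which contains $P$, is graded isomorphic to the core, and satisfies $X=\partial E\oplus Z$.
\item If each $C_i$ is replaced by another graded complement of $N_{a_i}^i$ in $N_{a_i}^{i-1}$, the result is a peeling with a graded isomorphic core.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X_0=X$. Inductively choose a graded submodule $X_i\supseteq P+W_i$ with $X_{i-1}=C_i\oplus X_i$. This is possible because $X_{i-1}$ contains the direct sum $C_i\oplus(P+W_i)$. Put $Z=X_m$. Then $X=C_1\oplus\dots\oplus C_m\oplus Z$, so $Z$ is graded isomorphic to the core.

Since $C_i'\subseteq X_i$, we also have $X_{i-1}=(1-\la_{a_i}^{-1})C_i\oplus X_i$ as ungraded modules. By (P1), the modules $(1-\la_{a_i}^{-1})C_i$ add up to $\partial E$. This proves (1).

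The replacement in (2) preserves (P1) and the modules $N_a^i$. Hence it preserves the $W_i$, by \eqref{wi}. As $N_{a_i}^i\subseteq X_i$, the new $C_i$ is again a complement of $X_i$ in $X_{i-1}$. So (P2) holds, and the new core is again graded isomorphic to $Z$.
\end{proof}

The next lemma is where the splitting of \eqref{seq} is used.

\begin{lemma}\label{exist}
Let $P$ be a finitely generated graded submodule of $X$. Suppose that $\partial\colon E\to X$ has an $R$-linear left inverse $\rho$ with $\rho(P)=0$. Then there is a peeling which avoids $P$.
\end{lemma}

\begin{proof}
Start with the family $N_a=E_a$. A \emph{step at the letter $a$} replaces $N_a$ by
\[
\overline N_a=N_a\cap\Big(P+\sum_{b\ne a}N_b\Big)
\]
and $N_{a^{-1}}$ by $\la_a^{-1}\overline N_a$, and leaves the other members unchanged. With this step we record $(a,C)$, where $C$ is a graded complement of $\overline N_a$ in $N_a$. Then
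\[
C\cap\Big(P+\overline N_a+\sum_{b\ne a}N_b\Big)=0.
\]
So if finitely many steps lead to the zero family, the recorded pairs form a peeling which avoids $P$.

A \emph{round} consists of one step at each letter, in some order. Let $N_a^{(k)}$ be the family obtained after $k$ rounds. The modules only decrease, so for $k\ge1$ we have
\begin{equation}\label{round}
N_a^{(k)}\subseteq P+\sum_{b\ne a}N_b^{(k-1)}.
\end{equation}
Since $X$ is finitely generated, $\rho$ is a finite sum of homogeneous maps. Let $n$ bound the lengths of their degrees. We show that $N_s^{(n+1)}=0$ for all $s\in S$, which will finish the proof.

Fix $s\in S$ and $\de\in\Ga$. Let $\theta\colon X\to(E_s)_\de$ be $\rho$ followed by the projection onto the degree $\de$ component of the summand $E_s$. This is an additive map with $\theta(P)=0$. Say that $x\in X$ \emph{lies at} $w\in\Ga$ if $x\in X_{w^{-1}\de}$. If $x\in E_c$ lies at $w$, then $\la_c^{-1}x$ lies at $wc$. We have the following three facts.
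\begin{enumerate}[(a)]
\item If $x$ lies at $w$ and $|w|>n$, then $\theta(x)=0$.
\item If $x\in E_s$ lies at $1$, then $\theta(x)-\theta(\la_s^{-1}x)=x$.
\item If $x\in E_c$ lies at $w$ and $\{w,wc\}\ne\{1,s\}$, then $\theta(x)=\theta(\la_c^{-1}x)$.
\end{enumerate}
Fact (a) follows from the choice of $n$, and (b) from $\rho\partial=\mathrm{id}$. For (c), suppose first that $c\in S$. Then $\rho(x-\la_c^{-1}x)$ is the element $x$ of the summand $E_c$, and it lies at $w$. If instead $c^{-1}\in S$, then $\rho(x-\la_c^{-1}x)$ is the element $-\la_c^{-1}x$ of the summand $E_{c^{-1}}$, and it lies at $wc$. In either case it has no component in $(E_s)_\de$ unless $\{w,wc\}=\{1,s\}$.

\smallskip
\noindent\emph{Claim.} Let $w$ be a nonempty reduced word with last letter $b$, and let $|w|+k>n$. If $x\in N^{(k)}_{b^{-1}}$ lies at $w$, then $\theta(x)=0$.
\smallskip

We induct on $k$. The case $k=0$ is (a). For $k\ge1$, use \eqref{round} to write $x=p+\sum_{c\ne b^{-1}}x_c$, with $p\in P$ and with each $x_c\in N_c^{(k-1)}$ lying at $w$. Each word $wc$ is reduced and has length at least two, so $\theta(x_c)=\theta(\la_c^{-1}x_c)$ by (c). The element $\la_c^{-1}x_c$ belongs to $N^{(k-1)}_{c^{-1}}$ and lies at $wc$. By induction $\theta$ vanishes on it. This proves the claim.

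Now let $x\in N_s^{(n+1)}$ have degree $\de$. Write $x=p+\sum_{c\ne s}x_c$, with $p\in P$ and with each $x_c\in N_c^{(n)}$ lying at $1$. By (c) and the claim for $w=c$, we get $\theta(x_c)=\theta(\la_c^{-1}x_c)=0$. Hence $\theta(x)=0$. The claim for $w=s$ gives $\theta(\la_s^{-1}x)=0$. By (b), $x=0$. Since $\de$ was arbitrary, $N_s^{(n+1)}=0$.
\end{proof}

\begin{lemma}\label{unique}
The cores of any two peelings of $X$ are equidecomposable.
\end{lemma}

\begin{proof}
If $C_i=D_1\oplus D_2$ is a graded decomposition, we may replace the entry $(a_i,C_i)$ by the consecutive entries $(a_i,D_1),(a_i,D_2)$. The result is a peeling with the same core.

For each $s\in S$, the two peelings define two chains $(N_s^i)_i$ in $E_s$. Apply Lemma~\ref{flags} to these chains, then Lemma~\ref{core}(2), and then split the entries as above. We may thus assume that both peelings use the same decomposition of every $E_s$. They then differ only by the order of their entries, and by replacing some entries $(a,C)$ with $(a^{-1},C')$, where $C'=\la_a^{-1}C$.

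Suppose that their first $i-1$ entries agree, and let $(a,C)$ be the $i$th entry of the first peeling. Either $(a,C)$ or $(a^{-1},C')$ occurs in the second peeling at a position $\ge i$. Remove that entry and insert $(a,C)$ at position $i$. We obtain a third peeling. Indeed, at positions up to $i$, condition (P2) is the same as for the first peeling. For each later entry, the module $W$ in (P2) is contained in the one it had in the second peeling.

If the removed entry was $(a,C)$, the second and third peelings have the same core. Suppose that it was $(a^{-1},C')$. Let $U_1$ be the sum of the modules in the first $i-1$ entries, and $U_2$ the sum of the modules in the entries of the third peeling after position $i$. The sum $U_2+C'$ is direct, by (P2) for the second peeling. It lies in the module $W_i$ of the first peeling, so it meets $C$ trivially. By (P2) at the first $i-1$ positions, $U_1$ meets $U_2+C'+C$ trivially. Hence
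\[
X=U_1\oplus U_2\oplus C\oplus C'\oplus K
\]
for some graded submodule $K$. The core of the second peeling is graded isomorphic to $C\oplus K$, and that of the third to $C'\oplus K$. These are equidecomposable, by means of $\la_a^{-1}\colon C\to C'$.

The third peeling agrees with the first in its first $i$ entries. Repeating the argument turns the second peeling into the first, without changing the class of the core in $\T(R)$.
\end{proof}

\subsection{Main Theorem}

A group is \emph{locally free} if all its finitely generated subgroups are free.

\begin{theorem}\label{main}
Let $\Ga$ be a locally free group and $R$ a $\Ga$-graded von Neumann regular ring with homogeneous local units.
\begin{enumerate}[\upshape(1)]
\item Every finitely generated projective $R$-module is isomorphic to $e_1R\oplus\dots\oplus e_nR$ for some idempotents $e_i\in R_1$. In particular, it admits a grading.
\item Two graded projectives are isomorphic as ungraded modules if and only if they are equidecomposable.
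\end{enumerate}
Thus forgetting the grading is an isomorphism $\V^{\gr}(R)/\Ga\to\V(R)$. The monoid $\V(R)$ has refinement, and it is the quotient of $\V(R_1)$ by the relations \eqref{rel}.
\end{theorem}

\begin{proof}
In the first two steps, $R$ has an identity and $\Ga$ is free of finite rank.

\smallskip
\noindent{\bf I. Existence of a grading.}
Let $M$ be finitely generated projective, and choose $X$ as in Lemma~\ref{pres}. The sequence \eqref{seq} splits, so $\partial$ has a left inverse. Lemma~\ref{exist}, with $P=0$, gives a peeling. By Lemma~\ref{core}(1), $\varepsilon$ maps a graded projective $Z\subseteq X$ isomorphically onto $M$. Now (1) follows from Proposition~\ref{split}.

\smallskip
\noindent{\bf II. Uniqueness of the grading.}
Equidecomposable modules are clearly isomorphic. Conversely, let $P$ and $Q$ be graded projectives, both isomorphic to an ungraded module $M$. The two isomorphisms and the embeddings $\iota$ identify $P$ and $Q$ with graded submodules of $\widetilde M$, each of which is mapped isomorphically onto $M$ by $\varepsilon$. By Lemma~\ref{pres} we may choose $X\supseteq P+Q$. Then
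\[
X=\partial E\oplus P=\partial E\oplus Q .
\]
The first decomposition gives a left inverse of $\partial$ which vanishes on $P$. By Lemma~\ref{exist} there is a peeling which avoids $P$. The module $Z$ of Lemma~\ref{core}(1) contains $P$, and both are complements of $\partial E$, so $Z=P$. Thus $P$ is graded isomorphic to the core of a peeling of $X$. The same is true of $Q$. Lemma~\ref{unique} gives $P\approx Q$.

\smallskip
\noindent{\bf III. The general case.}
The ring $R$ is the directed union of the rings
\[
R'=p\Big(\bigoplus_{\ga\in\Delta}R_\ga\Big)p,
\]
where $p\in R_1$ is idempotent and $\Delta\le\Ga$ is finitely generated. Each $R'$ is a graded regular ring with identity, graded by a free group of finite rank. An idempotent matrix over $R$ has its entries in some $R'$, so (1) follows from step I by extension of scalars.

For (2), Proposition~\ref{split} allows us to assume that the two modules are $\bigoplus e_iR$ and $\bigoplus f_jR$, with $e_i,f_j\in R_1$. These idempotents, together with the matrices of an isomorphism and of its inverse, lie over some $R'$. Step II gives $\bigoplus e_iR'\approx\bigoplus f_jR'$, and we extend scalars again.

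The last sentence of the theorem follows from Proposition~\ref{types}.
\end{proof}

\subsection{Crossed products and Steinberg algebras}

\begin{corollary}\label{crossed}
Let $A$ be a von Neumann regular ring with identity and $\Ga$ a locally free group. For every crossed product $A*\Ga$, the monoid $\V(A*\Ga)$ is the largest quotient of $\V(A)$ on which $\Ga$ acts trivially. In particular $\V(A[\Ga])\cong\V(A)$.
\end{corollary}

\begin{proof}
Each homogeneous element has the form $au_\ga$, with $a\in A$ and $u_\ga$ a homogeneous unit. So $A*\Ga$ is graded regular. Writing $x=au_\ga$ and $y=u_\ga^{-1}b$, we see that \eqref{rel} reads $[ab]=[u_\ga^{-1}(ba)u_\ga]$. Since $[ab]=[ba]$ in $\V(A)$, these relations say exactly that $\Ga$ acts trivially.
\end{proof}

Let $\G$ be a Hausdorff ample groupoid, with source and range maps $\mathbf s$ and $\mathbf r$, and let $k$ be a field. The \emph{Steinberg algebra} $A_k(\G)$ is the convolution algebra of locally constant, compactly supported functions $\G\to k$. The \emph{type monoid} $\Typ(\G)$ has a generator $[U]$ for each compact open set $U$ of units. Its relations are $[\emptyset]=0$, $[U\sqcup U']=[U]+[U']$, and $[\mathbf s(W)]=[\mathbf r(W)]$ for each compact open bisection $W$. There is a natural homomorphism $\Typ(\G)\to\V(A_k(\G))$, given by $[U]\mapsto[1_U]$.

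We call a groupoid $\HH$ \emph{AF} if it is a directed union of compact open subgroupoids, each of which is a finite disjoint union of products of a compact space with the full equivalence relation on a finite set. Then $A_k(\HH)$ is a directed union of finite products of matrix rings over rings of locally constant functions. It follows that $A_k(\HH)$ is regular and that $\Typ(\HH)\to\V(A_k(\HH))$ is an isomorphism.

\begin{theorem}\label{steinberg}
Let $c\colon\G\to\Ga$ be a continuous homomorphism to a discrete locally free group, and suppose that $\HH=c^{-1}(1)$ is AF. Then $A_k(\G)$ is graded regular for the grading defined by $c$, and
\[
\Typ(\G)\longrightarrow\V(A_k(\G))
\]
is an isomorphism.
\end{theorem}

\begin{proof}
Put $R=A_k(\G)$, so that $R_1=A_k(\HH)$. Graded regularity is known in greater generality~\cite{lannstrom,svw}, and we include the short argument. Let $x\in R_\ga$. Cover its support by compact open bisections $W_1,\dots,W_n\subseteq c^{-1}(\ga)$, and put $w_i=1_{W_i}$ and $w_i^*=1_{W_i^{-1}}$. The elements $w_i^*x$ generate a left ideal $R_1p$ of $R_1$, where $p=\sum r_iw_i^*x$ is idempotent and $r_i\in R_1$. Then $1_{\mathbf r(W_i)}(x-xp)=w_iw_i^*(x-xp)=0$ for all $i$. Hence $x=xp\in xRx$.

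By Theorem~\ref{main}, $\V(R)$ is the quotient of $\V(R_1)=\Typ(\HH)$ by the relations \eqref{rel}. The monoid $\Typ(\G)$ is also a quotient of $\Typ(\HH)$, and it maps to $\V(R)$. It therefore suffices to show that the relations \eqref{rel} hold in $\Typ(\G)$.

Let $x\in fR_\ga e$ and $y\in eR_{\ga^{-1}}f$ satisfy $xy=f$ and $yx=e$. Over $R_1$, the idempotent $f$ is equivalent to a direct sum of idempotents $1_U$. Decomposing $e$, $x$ and $y$ accordingly, we may assume that $f=1_U$. Choose the bisections $W_i$ for $x$ as above. Their ranges cover $U$, since $xy=1_U$. Shrink them so that $U$ is the disjoint union of their ranges. Let $w$ be the row $(w_1,\dots,w_n)$ and $w^*$ the corresponding column, so that $ww^*=1_U$. The matrices $w^*x$ and $yw$ have entries in $R_1$, and they give an equivalence between $e$ and $w^*w=\bigoplus_i1_{\mathbf s(W_i)}$. Thus, in $\Typ(\G)$,
\[
[e]=\sum_i[\mathbf s(W_i)]=\sum_i[\mathbf r(W_i)]=[U]=[f].\qedhere
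\]
\end{proof}

The theorem applies to every action or partial action of a free group on a locally compact, totally disconnected Hausdorff space, since $\HH$ is then the unit space. No assumption of freeness, minimality or finite type is needed. With $\Ga=\mathbb Z$, it applies to the Deaconu--Renault groupoid of a local homeomorphism of a second countable space of this kind, whose kernel is AF~\cite{fkps}.

\subsection{Realization}

We use the following result of Wehrung~\cite[\S4.8]{wbook}. \emph{Every countable conical refinement monoid is the monoid of equidecomposability types for an action of a group $G$ on a generalized Boolean algebra $\mathcal B$.} Equivalently, it is $\Typ(\Omega\rtimes G)$, where $\Omega$ is the Stone space of $\mathcal B$.

\begin{theorem}\label{realize}
Let $k$ be any field and $\mathbb F_2$ the free group of rank two. For a countable commutative monoid $\mathcal M$, the following are equivalent.
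\begin{enumerate}[\upshape(1)]
\item $\mathcal M$ is a conical refinement monoid.
\item $\mathcal M\cong\V(R)$ for some $\mathbb F_2$-graded von Neumann regular $k$-algebra $R$.
\item $\mathcal M\cong\V(R)$ for some graded von Neumann regular ring $R$ with a locally free grading group.
\end{enumerate}
If these hold and $u$ is an order-unit of $\mathcal M$, then the algebra in {\upshape(2)} can be chosen with an identity and with $[R]$ corresponding to $u$.
\end{theorem}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Theorem~\ref{main}.

Assume (1), and choose $\mathcal B$ and $G$ by Wehrung's theorem. We may take both to be countable. To see this, start with countably many elements of $\mathcal B$ whose types generate $\mathcal M$. In countably many stages, close up under the Boolean operations and the group elements chosen so far, and add witnesses for all equidecompositions among the elements obtained.

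Choose a surjection $\Ga\to G$ from a free group of countable rank, and let $\Ga$ act on $\Omega$ through $G$. This does not change the type monoid. By Theorem~\ref{steinberg}, $R=A_k(\Omega\rtimes\Ga)$ is $\Ga$-graded regular and $\V(R)\cong\mathcal M$. An embedding of $\Ga$ in $\mathbb F_2$ makes $R$ an $\mathbb F_2$-graded regular algebra.

Finally, represent $u$ by an idempotent $p\in M_n(R_1)$. The ring $pM_n(R)p$, with the entrywise grading, is graded regular by Proposition~\ref{split}. Since $u$ is an order-unit, $p$ is full. So this corner has monoid $\mathcal M$, and its identity has class $u$.
\end{proof}

\subsection{Conclusion}

By Hazrat's theorem, Theorem~\ref{main} applies to the Leavitt path algebra of every graph. It gives the refinement property and the relation between $\V$ and $\V^{\gr}$ without using Bergman's theory. Another familiar property of these algebras extends to every ring in Theorem~\ref{main}: an ideal is graded if and only if it is generated by idempotents. Indeed, by part (1) every idempotent generates the same ideal as finitely many idempotents of $R_1$, and the converse follows from graded regularity.

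Theorem~\ref{realize} does not settle Goodearl's original problem, because the algebras it produces are graded regular but in general not regular. It shows that for these graded rings there is no obstruction in the countable case, even over an uncountable field.

Some hypothesis on the group is necessary. If $C$ is a nontrivial finite cyclic group, then $\mathbb C[C]$ is $C$-graded regular and all its graded projectives are free, but it has a one-dimensional projective module.

For $\mathbb Z^2$ we adapt an example of Ojanguren and Sridharan~\cite{os}. Let $D$ be a division ring with elements $a,b$ such that $ab\ne ba$, and let $R=D[x^{\pm1},y^{\pm1}]$. This is a graded regular noetherian domain whose graded projectives are free. Since $(x+a)(y+b)-(y+b)(x+a)$ is a unit, the right ideal
\[
K=\{f\in R\mid (x+a)f\in(y+b)R\}
\]
is isomorphic to the kernel of a surjection $R^2\to R$. Hence it is projective. Membership in $(y+b)R$ is tested by the substitution $\sum y^if_i(x)\mapsto\sum(-b)^if_i(x)$. A dimension count over $D$ shows that $K$ contains a nonzero combination of $1,y,y^2$ and a nonzero combination of $1,x,y,xy$. If $K$ were free, it would be principal, and a generator would divide both. Up to a monomial, that generator would be $c_0+yc_1$ with $c_0,c_1\in D$. The test gives $c_0=bc_1$ and $ac_0=bac_1$, so $c_0=c_1=0$. Thus $K$ is not free and admits no grading.

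A ring graded by a subgroup of $\Ga$ is also graded by $\Ga$. Hence Theorem~\ref{main} fails for every group which has torsion or contains $\mathbb Z^2$. We do not know whether it holds for any group which is not locally free.

\begin{thebibliography}{99}

\bibitem{arasurvey} P. Ara, \emph{The realization problem for von Neumann regular rings}, in: Ring Theory 2007, World Scientific, 2009, 21--37.

\bibitem{abp} P. Ara, J. Bosa, E. Pardo, \emph{The realization problem for finitely generated refinement monoids}, Selecta Math. 26 (2020), Paper 33.

\bibitem{araexel} P. Ara, R. Exel, \emph{Dynamical systems associated to separated graphs, graph algebras, and paradoxical decompositions}, Adv. Math. 252 (2014), 748--804.

\bibitem{ahls} P. Ara, R. Hazrat, H. Li, A. Sims, \emph{Graded Steinberg algebras and their representations}, Algebra Number Theory 12 (2018), 131--172.

\bibitem{amp} P. Ara, M. A. Moreno, E. Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory 10 (2007), 157--178.

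\bibitem{bass} H. Bass, \emph{Projective modules over free groups are free}, J. Algebra 1 (1964), 367--373.

\bibitem{bergman} G. M. Bergman, \emph{Modules over coproducts of rings} and \emph{Coproducts and some universal ring constructions}, Trans. Amer. Math. Soc. 200 (1974), 1--32 and 33--88.

\bibitem{bilich} B. Bilich, A. Dor-On, \emph{Graded classification of Leavitt path algebras in terms of strong shift equivalence}, arXiv:2609.11834.

\bibitem{fkps} C. Farsi, A. Kumjian, D. Pask, A. Sims, \emph{Ample groupoids: equivalence, homology, and Matui's HK conjecture}, M\"unster J. Math. 12 (2019), 411--451.

\bibitem{goodearl} K. R. Goodearl, \emph{Von Neumann regular rings and direct sum decomposition problems}, in: Abelian Groups and Modules (Padova, 1994), Kluwer, 1995, 249--255.

\bibitem{hazrat} R. Hazrat, \emph{Leavitt path algebras are graded von Neumann regular rings}, J. Algebra 401 (2014), 220--233.

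\bibitem{lannstrom} D. L\"annstr\"om, \emph{A characterization of graded von Neumann regular rings with applications to Leavitt path algebras}, J. Algebra 567 (2021), 91--113.

\bibitem{os} M. Ojanguren, R. Sridharan, \emph{Cancellation of Azumaya algebras}, J. Algebra 18 (1971), 501--505.

\bibitem{svw} B. Steinberg, D. W. van Wyk, \emph{On von Neumann regularity of ample groupoid algebras}, preprint, 2025.

\bibitem{waldhausen} F. Waldhausen, \emph{Algebraic $K$-theory of generalized free products}, Ann. of Math. 108 (1978), 135--256.

\bibitem{wnon} F. Wehrung, \emph{Non-measurability properties of interpolation vector spaces}, Israel J. Math. 103 (1998), 177--206.

\bibitem{wbook} F. Wehrung, \emph{Refinement Monoids, Equidecomposability Types, and Boolean Inverse Semigroups}, Lecture Notes in Math. 2188, Springer, 2017.

\end{thebibliography}

\end{document}
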